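# Sharp Information Theoretic Thresholds for Support Recovery in Compressed Sensing

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the exact leading constants in the conditions for recovering the support of a $k$-sparse signal in dimension $n$ from $m$ noisy Gaussian measurements. Only a lower bound on the nonzero amplitudes is assumed. The results hold for every $1\le k\le n/2$ and every scaling of the SNR. They sharpen the order-wise conditions $\mathrm{SNR}=\Theta(\log n)$, $m=\Theta(k\log(n/k))$ of Aeron, Saligrama and Zhao.

If the signal is fixed before the matrix is drawn, the threshold involves Shannon's function $\frac12\log(1+P)$, where $P$ is the signal-to-noise ratio per measurement. In the worst-case setting the signal may depend on the matrix. We show that Shannon's function must then be replaced by the strictly smaller quantity $\log(1+Q)-\frac{Q}{2(1+Q)}$, where $Q(1+Q)=P$, and that a minimum distance condition also appears. Finally, when $k=o(m)$, no matrix with normalized columns improves on the Gaussian threshold for a fixed signal.

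## 1 Introduction

This paper concerns the recovery of the support of $X\in\mathbb R^n$ from
$$Y=GX+N/\sqrt{\mathrm{SNR}},\tag{1}$$
where $G$ is an $m\times n$ matrix and $N\sim\mathcal N(0,I_m)$ is independent of $G$. Unless stated otherwise, $G$ has IID $\mathcal N(0,1/m)$ entries. The signal lies in the class $\Xi$ of vectors with at most $k$ nonzero entries, each of magnitude at least $\beta$. Following [1], we call (1) the *output noise* model. The *input noise* model is $Y=G(X+N/\sqrt{\mathrm{SNR}})$ with $N\sim\mathcal N(0,I_n)$.

A decoder is a set-valued function $\hat S(G,Y)$. We study the two minimax criteria considered in [1]:
$$\mathcal R_{\rm wc}=\inf_{\hat S}\,\mathbb E_G\sup_{X\in\Xi}\mathbb P(\hat S\ne\operatorname{Supp}X\mid G),\qquad
\mathcal R_{\rm fix}=\inf_{\hat S}\,\sup_{X\in\Xi}\mathbb E_G\,\mathbb P(\hat S\ne\operatorname{Supp}X\mid G).$$
The *worst-case* error $\mathcal R_{\rm wc}$ asks one draw of $G$ to serve all signals, and it is the criterion of the main theorem of [1]. The *fixed-signal* error $\mathcal R_{\rm fix}\le\mathcal R_{\rm wc}$ is the usual criterion in later work.

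### 1.1 Thresholds for Exact Support Recovery

Logarithms are natural. Put
$$s=\beta^2\,\mathrm{SNR},\qquad P=ks/m,\qquad L=\log(n/k),\qquad \mu=\sqrt{2\log n}+\sqrt{2\log k}.$$
With $Q\ge0$ defined by $Q(1+Q)=P$, put
$$\phi(P)=\tfrac12\log(1+P),\qquad \psi(P)=\log(1+Q)-\frac{Q}{2(1+Q)}.$$
Recovery is governed by four ratios:
$$\Lambda_0=\frac km+\frac{\mu^2}{s},\quad
\Lambda_1=\frac km+\frac{kL}{m\phi(P)},\quad
\Lambda_2=\frac km+\frac{kL}{m\psi(P)},\quad
\Lambda_3=\frac{2k}m+\frac{4kL}{m\log(1+mP)}.$$
We prove that **the fixed-signal threshold is $\max(\Lambda_0,\Lambda_1)=1$ and the worst-case threshold is $\max(\Lambda_0,\Lambda_2,\Lambda_3)=1$.** Table 1 lists three special cases.

| Regime | Fixed signal | Worst case |
|---|---|---|
| $k=n^\gamma$, $s=\sigma\log n$, $\sigma>2(1+\sqrt\gamma)^2$ | $m\,\phi(ks/m)=kL$ | $m\,\psi(ks/m)=kL$ |
| $k=\alpha n$, $s=\sigma\log n$, $\sigma>8$ | $m=\frac{\sigma}{\sigma-8}k$ | $m=\max\{2,\frac{\sigma}{\sigma-8}\}k$ |
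| $k=n^\gamma$, $s/m$ constant | $m=(2/\gamma-1)k$ | $m=2k/\gamma$ |

*Table 1. The critical number of measurements for $0<\gamma<1$ and $0<\alpha\le1/2$. In the first two rows, no value of $m$ suffices if $\sigma$ is below the stated bound.*

The sufficient conditions in [1] take $s=32\log(2n)$, with $m=6k\log(n/2k)$ for sub-linear sparsity and the restriction $\alpha\le0.04$ for linear sparsity. At that SNR and $k=\sqrt n$, the thresholds are about $0.496\,kL$ in the worst case and $0.392\,kL$ for a fixed signal. For linear sparsity they are $2k$ and $4k/3$.

**Related Literature.** The order of the fixed-signal threshold is known from Wainwright [2], Fletcher, Rangan and Goyal [3], Wang, Wainwright and Ramchandran [4], and Rahnama Rad [5]. The sufficient condition in [5] has a form close to ours, including the additive $k$, but its constant is not sharp. See [6] for efficient decoders and [7] for correlated designs.

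Exact constants have been found under further restrictions. Jin, Kim and Rao [8] treat bounded $k$. Scarlett and Cevher [9] treat discrete amplitudes under various scalings. For binary signals, the threshold $kL/\phi(P)$ appears at large $P$ in [10, 11, 12]. The constant $\mu$ is known for Hamming loss [13], where the lower bound holds for every design, and for the Gaussian sequence model [14]. A lower bound on Hamming loss does not bound the probability of error from below, since errors may occur in bursts. Roy, Tewari and Zhu [15] allow arbitrary amplitudes and obtain the sharp condition $s>2\log n$ when $k=O(\log n)$ and $m=n^c$.

To our knowledge, no sharp threshold for $\mathcal R_{\rm wc}$ was known. Chen, Li, Tian and Zhu [16] separate oblivious and adaptive models of variable selection with $\ell_\infty$ guarantees. In our worst-case criterion only the signal may depend on the matrix, and the noise remains Gaussian.

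The principle that single support errors determine the required SNR comes from [1], although we use no theorem from that paper. We also borrow the second moment method for spiked covariances [17], the removal of correlations by conditioning on random coordinates [18], the linear independence argument for list decoding [19], and tests between convex sets [20].

Section 2 fixes notation. Section 3 states the theorems and proves first necessity and then sufficiency. The longer computations are in the Appendix.

## 2 Problem Set-up

Throughout, $n,m\to\infty$, while $1\le k\le n/2$ and $s>0$ vary arbitrarily. We write w.h.p. for "with probability tending to one".

**Normalization.** Put $A=\sqrt m\,G$, $\rho=s/m$ and $a=\sqrt\rho$. Then (1) is equivalent to
$$y=A\theta+z,\qquad z\sim\mathcal N(0,I_m),$$
where the nonzero entries of $\theta$ have magnitude at least $a$. Note that $P=k\rho$. For an index set $T$, let $A_T$ be the corresponding submatrix, $\Pi_T$ the projection onto its column span, and $\Gamma_T=(A_T^\top A_T)^{-1}$. Put $H=kL+k$.

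Since $\psi'(P)=\frac1{2(1+Q)^2}$, the function $\psi$ is increasing, concave and $\frac12$-Lipschitz, and $\psi<\phi$ on $(0,\infty)$. Both functions are asymptotic to $P/2$ at zero and to $\frac12\log P$ at infinity.

**Regimes.** It suffices to prove each limit along a further subsequence of an arbitrary subsequence. We may therefore assume that we are in one of three regimes: *low* ($P\to0$), *moderate* ($P\to P_0\in(0,\infty)$) or *high* ($P\to\infty$). Positive constants $c,C$ may depend on $P_0$ and on a fixed margin $\epsilon\in(0,1)$.

**Standard estimates.** We use the following facts.

- There are at most $(en/x)^x$ index sets of size at most $x\le n$. In particular, at most $e^H$ have size at most $k$.
- A ball of radius $t\sqrt j$ in $\mathbb R^j$ has volume at most $(Ct)^j$. A ball of radius $B\ge1$ contains at most $(3B)^j$ points that are $1$-separated.
- $\mathbb P(\chi_j^2\ge x)\le2^{j/2}e^{-x/4}$.
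- A standard Gaussian vector is within distance $t$ of a given set of Gaussian measure at least $1/2$, with probability at least $1-e^{-t^2/2}$.
- For $j\le\nu$, all singular values of a $\nu\times j$ standard Gaussian matrix are within $\sqrt j+t$ of $\sqrt\nu$, with probability at least $1-2e^{-t^2/2}$ [21]. By [22], the smallest also satisfies
$$\mathbb P(\sigma_{\min}\le t)\le\Big(\frac{et\sqrt\nu}{\nu-j+1}\Big)^{\nu-j+1}.\tag{2}$$

## 3 Support Recovery: Worst-Case and Fixed-Signal Settings

**Theorem 3.1 (Output Noise Model: Necessity).**

(a) If $\liminf\max(\Lambda_0,\Lambda_1)>1$, then $\mathcal R_{\rm fix}\to1$.

(b) If $\liminf\max(\Lambda_0,\Lambda_2,\Lambda_3)>1$, then $\liminf\mathcal R_{\rm wc}\ge1/2$.

**Theorem 3.2 (Output Noise Model: Sufficiency).**

(a) If $\limsup\max(\Lambda_0,\Lambda_1)<1$, then $\mathcal R_{\rm fix}\to0$.

(b) If $\limsup\max(\Lambda_0,\Lambda_2,\Lambda_3)<1$, then $\mathcal R_{\rm wc}\to0$.

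**Remark 3.1.** The function $\psi$ satisfies
$$\psi(P)=\min_{0<q\le1}\Big\{\tfrac12(q-1-\log q)+\phi(qP)\Big\},\tag{3}$$
with the minimum at $q=1/(1+Q)$. An adversary who sees $G$ can restrict attention to signals whose measured energy is reduced by a factor $q$. The first term is the resulting loss of entropy per measurement. The second is the channel capacity at the reduced power.

**Theorem 3.3 (Arbitrary Matrices: Necessity).** Let $G$ be any deterministic or random matrix whose columns have norm at most one. If $\limsup s/\mu^2<1$, then $\mathcal R_{\rm fix}\to1$. If $\liminf kL/(m\phi(P))>1$, then $\liminf\mathcal R_{\rm fix}>0$.

The second assertion is the familiar Fano bound [1, 4]. With the first, it shows that Gaussian matrices are optimal for a fixed signal when $k=o(m)$.

**Corollary 3.1 (Input Noise Model).** If $m=o(n)$, Theorems 3.1 and 3.2 hold for the input noise model with $s=\beta^2\,\mathrm{SNR}\cdot m/n$.

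*Proof.* The noise covariance is $GG^\top/\mathrm{SNR}$, and w.h.p. all eigenvalues of $GG^\top$ are $(1+o(1))n/m$. A decoder can add independent Gaussian noise. The model therefore lies between two output noise models with parameters $(1\pm o(1))s$. ∎

### 3.1 Proof of Theorems 3.1 and 3.3: Necessary Conditions

We start with two reductions. The second is the Verdú–Han bound [23].

**Lemma 3.1.**

(a) Let $(J,\theta')$ be a random pair, independent of $A$ and taking finitely many values. Suppose $\theta'$ is an admissible signal that vanishes on the index set $J$, and $|J|+|\operatorname{Supp}\theta'|\le k$. Then $\mathcal R_{\rm fix}$ is at least the Bayes error for $\operatorname{Supp}\theta'$ given $(A,J,\Pi_J^\perp(A\theta'+z))$.

(b) Suppose the support of a random signal is uniform over $M$ sets. Let $\imath$ be the log-likelihood ratio of the observation given the signal, relative to a fixed reference law. For every $t$, every decoder succeeds with probability at most $\mathbb P(\imath>t)+e^t/M$.

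*Proof.* (a) Give the coordinates in $J$ independent $\mathcal N(0,b^2)$ amplitudes and let $b\to\infty$. The full signal is admissible with probability tending to one. Given $(A,J,\theta')$, the vectors $\Pi_Jy$ and $\Pi_J^\perp y$ are independent. The dependence of the law of $\Pi_Jy$ on $\theta'$ vanishes in total variation.

(b) On $\{\imath\le t\}$, change measure to the reference law. Under that law the decoder succeeds with probability at most $1/M$. ∎

Let $j_1,\dots,j_n$ be a uniformly random ordering of the indices. Let $u_j^t$ be the projection of $aA_j$ onto the orthogonal complement of $A_{j_1},\dots,A_{j_t}$.

**Proposition 3.1 (SNR bound).** Let $A$ have any distribution. If $k_0\le(1-\epsilon)k$ and $\|u_{j_n}^{k_0}\|\le(1-\epsilon)\mu$ w.h.p., then $\mathcal R_{\rm fix}\to1$.

*Proof.* Call $j$ *short* if $\|u_j^{k_0}\|\le(1-\epsilon)\mu$. Along a subsequence, either $k\ge n^c$ or $\log k=o(\log n)$. Assume first that $k\ge n^c$.

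*Step 1: decorrelation.* For $t\ge k_0$, the quantity $f(t)=\mathbb E[\|u_{j_n}^t\|^2;\,j_n\text{ short}]$ lies in $[0,\mu^2]$, and
$$f(t)-f(t+1)\ge\mu^{-2}\,\mathbb E\big[\langle u^t_{j_{t+1}},u^t_{j_n}\rangle^2;\ j_{t+1},j_n\text{ short}\big].$$
Hence the expectation on the right is at most $C\mu^4/k$ for some $t\le k_0+\epsilon k/2$. Fix this $t$ and write $u_j=u_j^t$.

Apply Lemma 3.1(a) with $J=\{j_1,\dots,j_t\}$ and with amplitude $a$ on the next $h=\lceil k^{1-\epsilon/2}\rceil$ indices, which we call *active*. The expected number of pairs of short active indices with $|\langle u_i,u_j\rangle|>k^{-\epsilon/8}$ is at most $Ch^2\mu^4k^{\epsilon/4-1}=o(h)$. So w.h.p. some set $\mathcal G$ of $(1-o(1))h$ short active indices has all pairwise inner products $o(1)$.

*Step 2: weakening one amplitude.* Let $\lambda=\sqrt{2\log k}/\mu$. Multiply one uniformly chosen active amplitude by $1-\lambda$. Given $A$ and the ordering, the likelihood ratio of the new observation to the old is
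$$\frac1h\sum_{i\text{ active}}w_i,\qquad w_i=\exp\big(-\lambda\langle u_i,z\rangle-\lambda^2\|u_i\|^2/2\big).$$
For $i\in\mathcal G$ put $\tilde w_i=w_i\mathbf 1\{w_i\le k^{1-\epsilon}\}$. Under the law tilted by $w_i$ we have $\log w_i\sim\mathcal N(x,2x)$, with $x\le(1-\epsilon)^2\log k$. Thus $\mathbb E\tilde w_i\to1$ uniformly. Moreover $\mathbb E\tilde w_i^2\le k^{1-\epsilon}=o(h)$, and $\mathbb E\tilde w_i\tilde w_j\le e^{\lambda^2\langle u_i,u_j\rangle}=1+o(1)$ for $i\ne j$.

It follows that $h^{-1}\sum_{\mathcal G}\tilde w_i\to1$ in $L^2$. The likelihood ratio dominates this sum and has mean one, so it tends to one in $L^1$. The weakening therefore changes the success probability by $o(1)$.

*Step 3: the weakened index cannot be found.* Reveal every support index except the weakened one, $i$. This index is uniform over at least $n/2$ values and is observed through $(1-\lambda)u_i+z$. W.h.p. it is short. In that case the log-likelihood ratio against pure noise is $\mathcal N(x,2x)$ with $x\le((1-\epsilon)^2+o(1))\log n$. Lemma 3.1(b), with threshold $(1-\epsilon)\log n$, shows that the success probability is $o(1)$.

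If $\log k=o(\log n)$, then $\mu^2\sim2\log n$. Step 3 then applies directly with $t=k_0$, $h=1$ and $\lambda=0$. ∎

*Proof of Theorem 3.3.* The first assertion is Proposition 3.1 with $k_0=0$. For the second, take a uniform support of size $k$ and independent amplitudes $\pm a$. For each $A$ we have $\mathbb E\|A\theta\|^2\le mP$, so $I(\theta;y\mid A)\le m\phi(P)$. Fano's inequality gives error at least $1-(m\phi(P)+\log2)/(kL)$. ∎

For the worst-case bounds we plant a contracted direction in $A$. Let $v$ be a random unit vector with a uniform support of size $K$. Let $\mathbb Q$ be the law under which, given $v$, the rows of $A$ are IID $\mathcal N(0,I-(1-q)vv^\top)$.

**Lemma 3.2.** In each case below, the law of $A$ under $\mathbb Q$ is within total variation $o(1)$ of the standard Gaussian law.

(a) The regime is moderate, $K=k=o(m)$, and $kL\ge(1+\epsilon)m\psi(P)$. Here $q=1/(1+Q)$, and the nonzero entries of $v$ are $\pm k^{-1/2}$ with independent uniform signs.

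(b) $K=2k\le m$, $mP\to\infty$, and $2KL\ge(m-K+\epsilon m)\log(mP)$. Here $q=(mP)^{-1-\epsilon/8}$ and $v=x/\|x\|$, where the nonzero entries of $x$ are IID uniform on $[-2,-1]\cup[1,2]$.

*Proof.* See Appendix A.1.

*Proof of Theorem 3.1.* If $m<k$, apply Lemma 3.1(a) with $|J|=m$ and one further uniformly chosen index. No observation remains, so $\mathcal R_{\rm fix}\to1$. Now assume $m\ge k$, and pass to a subsequence on which one of the relevant ratios is at least $1+\epsilon$.

*The ratio $\Lambda_0$.* Here $\mu^2\ge(m-k+\epsilon m)\rho$. For $k_0=\lfloor(1-\epsilon/4)k\rfloor$, the variable $\|u_{j_n}^{k_0}\|^2$ has law $\rho\chi^2_{m-k_0}$. W.h.p. it is at most
$$(m-k+\epsilon m/2)\rho\le\frac{1+\epsilon/2}{1+\epsilon}\,\mu^2.$$
Proposition 3.1 applies with a smaller margin.

We may now assume $\limsup\Lambda_0\le1$. Then $s\to\infty$, and $k/m=P/s\to0$ outside the high regime. In the low regime $\Lambda_1,\Lambda_2\le(1+o(1))\Lambda_0$, so neither ratio can be at least $1+\epsilon$.

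*The ratios $\Lambda_1,\Lambda_2$ in the high regime.* Since $\Lambda_2\sim\Lambda_1$, we may assume $kL\ge\frac12(m-k+\epsilon m/2)\log P$. Take a uniform support $S$ of size $k$, with amplitudes IID uniform on $[a,2a]$. W.h.p. $y$ lies in the ball of radius $\sqrt{5mP}$, whose volume is at most $(CP)^{m/2}$.

Integrating the Gaussian density over all amplitudes in $\mathbb R^k$ shows that the density of $y$ given $(A,S)$ is at most $a^{-k}\det(A_S^\top A_S)^{-1/2}$. The determinant is a product of independent $\chi_j^2$ variables, $m-k<j\le m$, and $\mathbb E(\chi^2_j)^{-1/4}\le Cj^{-1/4}$. By Markov's inequality it is at least $k^ke^{-Cm}$ w.h.p. The decoding regions are disjoint, so the success probability is at most
$$o(1)+\binom nk^{-1}e^{Cm}P^{(m-k)/2}=o(1).$$

*The ratios $\Lambda_1,\Lambda_2$ in the moderate regime.* Draw $(v,A)$ from $\mathbb Q$, with $v$ as in Lemma 3.2(a), and set $\theta=\sqrt P\,v$. As the reference law, take $A$ standard Gaussian and $y\sim\mathcal N(0,(1+qP)I)$ independent of $A$. The log-likelihood ratio of $(A,y)$ is a sum of $m$ IID terms of bounded variance. Each has mean $\frac12(q-1-\log q)+\phi(qP)$.

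For $\Lambda_1$, take $q=1$. Lemma 3.1(b) gives $\mathcal R_{\rm fix}\to1$.

For $\Lambda_2$, take $q=1/(1+Q)$. The mean is then $\psi(P)$, so every decoder errs w.h.p. under $\mathbb Q$. Hence the function $A\mapsto\sup_\theta\mathbb P(\text{error}\mid A,\theta)$ has $\mathbb Q$-expectation $1-o(1)$. By Lemma 3.2(a) it also has Gaussian expectation $1-o(1)$. Thus $\mathcal R_{\rm wc}\to1$.

*The ratio $\Lambda_3$.* It suffices to find, w.h.p., a nonzero $2k$-sparse vector $w$ whose nonzero entries have magnitude at least $a$ and for which $\|Aw\|=o(1)$. Such a $w$ is the difference of two admissible signals with distinct supports. Their observation laws are within total variation $o(1)$, so one of them has error at least $1/2-o(1)$.

If $m<2k$, rescale a kernel vector of $m+1$ columns. Otherwise Lemma 3.2(b) applies, because $mP=ks\to\infty$. Under $\mathbb Q$, the vector $w=2a\sqrt K\,v$ satisfies $\|Aw\|^2\le16qmP\to0$ w.h.p. The existence of such a vector is an event determined by $A$, so it also holds w.h.p. under the Gaussian law. ∎

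### 3.2 Proof of Theorem 3.2: Small Support Errors

Assume $\Lambda_0,\Lambda_1\le1-\epsilon$. This covers both parts of the theorem, since $\Lambda_1\le\Lambda_2$. With $\omega=\sqrt{(m-k)\rho}$, we have
$$m-k\ge\epsilon m,\qquad\mu\le(1-\epsilon/2)\omega,\qquad kL\le(m-k-\epsilon m)\phi(P).\tag{4}$$
In particular $s\ge\max(2\log n,P)$ and $H\le Cm\log(2+P)$. Outside the high regime $k=o(m)$, and in the low regime $H=o(m)$.

**Lemma 3.3.** For a small constant $c_0\le1$, put $\kappa=c_0(1+P)^{-1+\epsilon/2}$. W.h.p. the following hold.

(a) $\|Av\|^2\le Cm\log(2+P)\|v\|^2$ for all $2k$-sparse $v$.

(b) $\|Av\|^2\ge\kappa m\|v\|^2$ for all $(1+\epsilon/4)k$-sparse $v$. Outside the high regime this holds for all $3k$-sparse $v$.

(c) If also $\Lambda_3\le1-\epsilon$, then $\|Av\|^2\ge c(mP)^{-1+\epsilon}m\|v\|^2$ for all $2k$-sparse $v$.

*Proof.* See Appendix A.2.

Put $\delta=\epsilon^2\sqrt\kappa/120$ and $r=\lceil C_1(1+P)^5\rceil$, where $C_1$ is a large constant. Define two distances $d_1\le d_2$ by
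$$(d_1,d_2)=\begin{cases}(2k,\ 2k)&\text{in the low regime},\\ (\lfloor k/r^2\rfloor,\ \lfloor k/r^2\rfloor)&\text{in the moderate regime},\\ (\lfloor k/r^2\rfloor,\ \lfloor\epsilon k/4\rfloor)&\text{in the high regime}.\end{cases}$$
In every regime $d_2+1\ge ck$ and $\kappa s/\log r\to\infty$.

Near the threshold, submatrices of $A$ may be badly conditioned. The next lemma shows that, around any given support, a small set of columns is responsible.

**Lemma 3.4 (Exceptional columns).** W.h.p., for every $S$ with $|S|\le k$ and every $1\le d\le d_1$, there is a set $W(S,d)$ of at most $rd$ indices such that
$$\Big\|\big((m-|S|)\,\Gamma_{S\cup D}-I\big)_{D\setminus W(S,d),\,D}\Big\|\le\delta\qquad\text{for all }|D|\le d.\tag{5}$$
The subscripts select rows and columns, and the norm is the operator norm.

*Proof.* See Appendix A.3.

Call $A$ *good* if the conclusions of Lemmas 3.3 and 3.4 hold. For $d>d_1$, let $W(S,d)$ be the set of all indices. Put
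$$\tau_0=\frac{\sqrt{2\log n}}\omega+\frac\epsilon8,\qquad\tau_1=1-\frac{\sqrt{2\log k}}\omega-\frac\epsilon8.$$
By (4), $\tau_1-\tau_0\ge\epsilon/4$. Since $\tau_0+\tau_1\ge1$, also $\tau_1>1/2$.

For $|T|\le k$, let $\hat\theta^T$ be the least squares fit supported on $T$, and let $e_T=\Pi_T^\perp y$ be its residual. We say that $T$ is *accepted* if it passes four tests.

- **(T1)** $\|e_T\|^2\le m+m^{2/3}$.
- **(T2)** $|\hat\theta_j^T|\ge\tau_1a$ for all $j\in T$, and $\sum_{j\in T}(a-|\hat\theta^T_j|)_+^2\le P/\sqrt{\kappa s}$.
- **(T3)** If $d_1\ge1$, then $|\langle A_j,e_T\rangle|\le\tau_0(m-|T|)a$ for all $j\notin T$.
- **(T4)** $\|\Pi_{T\cup F}e_T\|^2\le\kappa sd/100$ whenever $1\le d\le d_2$, $|F|\le d$ and $|F\setminus W(T,d)|\le\kappa d/900$.

**Lemma 3.5.** With probability $1-o(1)$ over the noise, the true support $S$ is accepted and $\hat\theta^S$ has the signs of $\theta$. The bound is uniform over good $A$ and admissible $\theta$.

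*Proof.* See Appendix A.4.

The next lemma excludes all small support errors at once.

**Lemma 3.6.** For good $A$ and any $y$, distinct accepted sets $S,T$ satisfy $|S\triangle T|>d_2$.

*Proof.* Let $D=S\triangle T$, and suppose $d=|D|\le d_2$. Put $U=S\cup T$ and $v=\hat\theta^T-\hat\theta^S$, so that $Av=e_S-e_T$. We claim that the set $E=(T\setminus S)\setminus W(S,d)$ has at most $\kappa d/900$ elements. For $d>d_1$ it is empty.

For $d\le d_1$, let $h=A_U^\top(e_S-e_T)$ and $\nu=m-|S|$. Then $v_U=\Gamma_Uh$. The normal equations show that $h$ vanishes on $S\cap T$. They also give $h_j=\langle A_j,e_S\rangle$ on $T\setminus S$ and $h_j=-\langle A_j,e_T\rangle$ on $S\setminus T$. By (T3), $\|h\|\le ma\sqrt d$. For $j\in E$, (T2) and (T3) give
$$|\nu v_j-h_j|\ge(\tau_1-\tau_0)\nu a\ge\epsilon^2ma/4.$$
On the other hand, (5) gives $\|(\nu v-h)_E\|\le\delta ma\sqrt d$. Hence $|E|\le16\delta^2d/\epsilon^4=\kappa d/900$, as claimed.

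Thus (T4) applies to $S$ with $F=T\setminus S$. By symmetry it applies to $T$ with $F=S\setminus T$. Since $Av=\Pi_Ue_S-\Pi_Ue_T$, we get $\|Av\|^2\le\kappa sd/25$. But (T2) and Lemma 3.3(b) give $\|Av\|^2\ge\kappa m\,d\rho/4=\kappa sd/4$, a contradiction. ∎

In the low regime $d_2=2k$, so at most one set is accepted. Lemmas 3.5 and 3.6 then prove both parts of Theorem 3.2. It remains to treat the other two regimes.

### 3.3 Proof of Theorem 3.2: Fixed-Signal Case

The decoder returns an accepted set of least cardinality. If $S$ is accepted and the decoder errs, then some accepted $T\neq S$ has $|T|\le|S|$. By Lemma 3.6,
$$\ell:=|S\setminus T|\ge ck,\qquad f:=|T\setminus S|\le\ell.$$
We show that w.h.p. no such $T$ passes (T1). All bounds are uniform in $\theta$.

*High regime.* The variable $\|e_T\|^2$ has law $(1+\|\theta_{S\setminus T}\|^2)\chi^2_{m-|T|}$, and $\|\theta_{S\setminus T}\|^2\ge cP$. So $T$ passes (T1) with probability at most $(C/P)^{(m-k)/2}$. By (4), the sum over at most $e^H$ sets is at most $e^{Cm}P^{-\epsilon m/2}\to0$.

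*Moderate regime.* Since $2^k=e^{o(m)}$, w.h.p. every $J\subset S$ satisfies
$$\|\Pi_J^\perp y\|^2\ge(1-o(1))(1+|S\setminus J|\rho)\,m.$$
Take $J=S\cap T$. If $f=0$, this already rules out (T1). Otherwise, given $(A_S,z)$, the ratio $\|e_T\|^2/\|\Pi_J^\perp y\|^2$ has law $\mathrm{Beta}(\frac{m-|T|}2,\frac f2)$. The normalizing constant of this density is $e^{o(m)}$. So the ratio is below $(1+o(1))/(1+\ell\rho)$ with probability at most $e^{-m\phi(\ell\rho)+o(m)}$.

For each $\ell$ there are at most $2^k(en/\ell)^\ell=e^{\ell L+o(m)}$ sets $T$. By (4) and concavity,
$$\ell L\le(1-\epsilon)m\tfrac\ell k\phi(P)\le(1-\epsilon)m\phi(\ell\rho).$$
Since $\phi(\ell\rho)\ge c$, the union bound tends to zero. ∎

### 3.4 Proof of Theorem 3.2: Worst Case

When the signal depends on $A$, distant sets may be accepted. We show that they are few, and then choose among them.

**Lemma 3.7 (List size).** Suppose $\Lambda_0,\Lambda_2,\Lambda_3\le1-\epsilon$, and fix $\eta\in(0,1)$. W.h.p. the following holds for all $y\in\mathbb R^m$ simultaneously. The number of accepted sets is at most $e^{C\eta m}$ in the moderate regime, and at most $\exp(C\log^2(mP))$ in the high regime. The constant $C$ does not depend on $\eta$.

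*Proof.* See Appendix A.5.

We use the standard device of splitting Gaussian noise. Draw an independent $\xi\sim\mathcal N(0,I_m)$ and form
$$\frac{y+t\xi}{\sqrt{1+t^2}},\qquad\frac{y-\xi/t}{\sqrt{1+t^2}}.$$
These are independent observations of the same rescaled signal, with noise variances $1$ and $t^{-2}$. By concavity, the rescaling increases each $\Lambda_i$ by a factor of at most $1+t^2$. Fix a small $t>0$ and decrease $\epsilon$. We may then assume that, besides $y$, we have an independent observation $y'\sim\mathcal N(A\theta,t^{-2}I)$.

For each set $T$ accepted on the basis of $y$, define the convex polyhedron
$$\mathcal K_T=\{Ax:\ \operatorname{Supp}x=T,\ \operatorname{sgn}(\hat\theta_j^T)\,x_j\ge a\text{ for all }j\in T\}.$$
By Lemmas 3.3 and 3.6, any two of these are at distance at least $\Delta$. Here $\Delta^2=cm$ in the moderate regime and $\Delta^2=c(mP)^\epsilon$ in the high regime.

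For each pair, take the perpendicular bisector of a shortest segment joining the two polyhedra. The winner is the set whose polyhedron lies on the same side as $y'$. Return the accepted set that wins all its comparisons, if there is one.

By Lemma 3.5, with probability $1-o(1)$ the true support $S$ is accepted and $A\theta\in\mathcal K_S$. It then loses a given comparison with probability at most $e^{-t^2\Delta^2/8}$. By Lemma 3.7 with small $\eta$, the sum of these probabilities tends to zero, uniformly in $\theta$.

To remove the randomization, return the set that this procedure outputs with probability above $1/2$ given $(A,y)$, if there is one. By Markov's inequality this at most doubles the error for each $(A,\theta)$. ∎

### 3.5 Comparison between the Two Settings

The sensing capacity of [1] is the largest achievable support entropy per measurement. Let $k=n^\gamma$ and $s=\sigma\log n$, with $0<\gamma<1$ and $\sigma>2(1+\sqrt\gamma)^2$. Our theorems show that the capacity is $f(P)$ nats, where $P$ solves $f(P)/P=(1-\gamma)/\sigma$. Here $f=\phi$ for a fixed signal and $f=\psi$ in the worst case. The inequality between these two capacities noted in [1] is therefore strict.

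Our decoders use exhaustive search, and we make no claim about efficient ones. We also leave open whether a specially designed matrix can improve on the Gaussian worst-case threshold.

## Appendix

### A.1 Proof of Lemma 3.2

Let $v'$ be an independent copy of $v$ and put $g=\langle v,v'\rangle$. A Gaussian integral, as in [17], shows that the second moment of the likelihood ratio is
$$\mathbb E\,\big(1-(1-q)^2g^2\big)^{-m/2}.\tag{6}$$
It suffices to bound (6) by $1+o(1)$. In both cases $L'=\log(n/K)\to\infty$ and $L'\sim L$. The size $J$ of the intersection of the two supports satisfies $\mathbb P(J\ge j)\le\binom Kj(K/n)^j$.

*An overlap bound.* Let $Z$ be a sum of $J$ independent uniform signs, multiplied by coefficients in $[-1,1]$ that are independent of the signs. We claim that for fixed $\eta\in(0,1)$,
$$\mathbb Ee^{tZ^2}\to1,\qquad t=(1-\eta)L'/K.\tag{7}$$
If $tJ\le1/4$, the sub-Gaussian bound gives $\mathbb E[e^{tZ^2}\mid J]\le(1-2tJ)^{-1/2}\le1+2tJ$. Moreover $t\,\mathbb EJ\le L'e^{-L'}\to0$.

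For $j>1/(4t)$ we have $\mathbb P(J=j)e^{tj^2}\le e^{jf(j/K)}$, where
$$f(x)=(1-\eta)L'x+1-\log x-L'.$$
This function is convex, and it is at most $-\eta L'/2$ at both ends of $[1/(4L'),1]$. These terms therefore sum to $o(1)$, which proves (7).

*Case (a).* By convexity in $g^2$,
$$-\tfrac12\log\big(1-(1-q)^2g^2\big)\le g^2\big[\log(1+Q)-\tfrac12\log(1+2Q)\big]\le g^2\psi(P).$$
Since $g=Z/k$ and $m\psi(P)\le kL/(1+\epsilon)$, (7) applies.

*Case (b).* Put $\eta=\epsilon/8$, and note that $m=o(KL')$. The nonzero entries of $v$ have magnitudes between $1/(2\sqrt K)$ and $2/\sqrt K$.

If $J\le(1-\eta)K$, then $1-g^2\ge\eta/4$. The integrand in (6) is then at most $e^{2mg^2/\eta}$. Writing $g=4Z/K$ and using (7), this event contributes at most $1+o(1)$.

The event $J>(1-\eta)K$ has probability at most $2^Ke^{-(1-\eta)KL'}$. Condition on $v$ and on the support of $v'=x'/\|x'\|$. If $1-g^2\le u$, then $x'$ lies in a cylinder in $\mathbb R^K$ of length $4\sqrt K$ and radius $2\sqrt{Ku}$. Since the density of $x'$ is at most one, this has probability at most $(Cu)^{(K-1)/2}$.

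The integrand is at most $\max(q,1-g^2)^{-m/2}$. Summing over $u=2^iq$ bounds its conditional mean by $C^mq^{-(m-K+1)/2}$. This event therefore contributes at most
$$\exp\Big(Cm+\Big[\frac{1+\eta}{1+\epsilon}-(1-\eta)+o(1)\Big]KL'\Big)\to0.\qquad∎$$

### A.2 Proof of Lemma 3.3

Part (a) follows from the bound on the largest singular value and a union bound over at most $e^{2H}$ sets.

If $m-j\ge cm$, then (2) and a union bound show that w.h.p.
$$\min_{|T|\le j}\sigma_{\min}^2(A_T)\ge cm\binom nj^{-2/(m-j)}.$$
For $j=\lfloor(1+\epsilon/4)k\rfloor$, (4) gives
$$\frac{2\log\binom nj}{m-j}\le\Big(1+\frac\epsilon4\Big)\frac{m-k-\epsilon m}{m-k-\epsilon m/4}\log(1+P)+C\le\Big(1-\frac\epsilon2\Big)\log(1+P)+C.$$
Outside the high regime, take $j=\min(3k,n)=o(m)$ and use $H=O(m)$. This proves (b).

For (c), take $j=2k$. The condition on $\Lambda_3$ gives $m-2k\ge\epsilon m$ and $4kL\le(1-\epsilon)(m-2k)\log(1+mP)$. Also $\log\binom n{2k}\le2kL+2k$. ∎

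### A.3 Proof of Lemma 3.4

In the low regime $H=o(m)$. W.h.p. all singular values of $A_T/\sqrt m$, for all $|T|\le3k$, are then $1+o(1)$. So $W=\emptyset$ works.

In the other regimes, fix disjoint sets $J$ and $V\ne\emptyset$ of size at most $k$. In an orthonormal basis, $\Pi_J^\perp A_V$ is a standard Gaussian matrix with $m-|J|$ rows. With probability at least $1/2$, its singular values are within $\sqrt{|V|}+2$ of $\sqrt{m-|J|}$. By Gaussian concentration, with probability at least $1-e^{-3H}$ it is within Frobenius distance $\sqrt{6H}$ of a matrix with that property. W.h.p. this holds for all of the at most $e^{2H}$ pairs $(J,V)$. Assume this event and Lemma 3.3(b).

Suppose that no $W(S,d)$ exists, and put $\nu=m-|S|$. We can then successively choose sets $D_1,\dots,D_r$ of size at most $d$ such that
$$\|(\nu\Gamma_{S\cup D_i}-I)_{E_i,D_i}\|>\delta,\qquad E_i=D_i\setminus(D_1\cup\dots\cup D_{i-1}).$$
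Let $V=\bigcup_iD_i$, $J=S\setminus V$ and $\Sigma=\nu^{-1}A_V^\top\Pi_J^\perp A_V$. We have $|V|\le rd\le k/r$ and $0\le m-|J|-\nu\le|V|$. The preceding paragraph therefore gives
$$\Sigma-I=M_1+M_2,\qquad\|M_1\|\le Cr^{-1/2},\qquad\|M_2\|_F\le C(1+H/m)\le C(1+P).$$
The sets $E_i$ are disjoint. Hence $\|(\Sigma-I)_{E_i,V}\|\le C(1+P)r^{-1/2}$ for some $i$.

Let $V_i=(S\cup D_i)\setminus J$, which contains $D_i$. By the Schur complement formula, the $V_i\times V_i$ block of $\nu\Gamma_{S\cup D_i}$ is $N_i=(\Sigma_{V_i,V_i})^{-1}$. Lemma 3.3(b) gives $\|N_i\|\le1/\kappa$. Since $N_i-I=(I-\Sigma_{V_i,V_i})N_i$, we obtain
$$\kappa\delta<C(1+P)r^{-1/2}\le CC_1^{-1/2}(1+P)^{-3/2}.$$
But $\kappa\delta\ge c(1+P)^{-3/2}$. This is a contradiction when $C_1$ is large. ∎

### A.4 Proof of Lemma 3.5

We have $e_S=\Pi_S^\perp z$, and $\hat\theta^S-\theta$ has law $\mathcal N(0,\Gamma_S)$ on $S$. So (T1) holds w.h.p. Also $\mathbb E\|\hat\theta^S-\theta\|^2\le k/(\kappa m)=P/(\kappa s)$. Markov's inequality gives the second part of (T2).

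For the rest of (T2) and the signs, it suffices that $|\hat\theta_j^S-\theta_j|\le(1-\tau_1)a$ for all $j\in S$. We check this together with (T3).

*Ordinary indices.* Suppose $d_1\ge1$ and $j\notin W(S,1)$, and put $\nu=m-|S|$. By (5), $(\Gamma_S)_{jj}\le(1+\delta)/\nu$ if $j\in S$, and $\|\Pi_S^\perp A_j\|^2\le\nu/(1-\delta)$ if $j\notin S$. Put $x=\sqrt{2\log k}$ in the first case and $x=\sqrt{2\log n}$ in the second. Measured in standard deviations, the allowed deviation is at least
$$(1-\delta)(x+\epsilon\omega/8)\ge x+\epsilon\omega/16.$$
The total failure probability over these indices is at most $4e^{-\epsilon^2\omega^2/512}\to0$.

*Remaining indices.* At most $r^2$ indices remain to be tested. This includes the case $d_1=0$, where $k<r^2$ and (T3) is void. By Lemma 3.3(b), each such $j\in S$ fails with probability at most $2e^{-c\kappa s}$. By Lemma 3.3(a), each such $j\notin S$ fails with probability at most $2e^{-cs/\log(2+P)}$. Both bounds are $o(r^{-2})$, because $s\ge P$ and $s\to\infty$.

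*The test (T4).* Each variable $\|\Pi_{S\cup F}e_S\|^2$ is $\chi^2$ with at most $d$ degrees of freedom. It exceeds its bound with probability at most $2^de^{-\kappa sd/400}$.

For $d\le d_1$, the number of sets $F$ is at most $(er)^d(n+1)^{\kappa d/900}\le(er)^de^{\kappa sd/900}$. The case $d>d_1$ occurs only in the high regime. There the number is at most $(enr^2/k)^d=e^{o(\kappa sd)}$, because $H/k\le Cs(\log P)/P$. The total failure probability is at most $\sum_{d\ge1}e^{-c\kappa sd}\to0$. ∎

### A.5 Proof of Lemma 3.7

**Moderate regime.** We first show that for $u\sim\mathcal N(0,P'I_m)$, every $w\in\mathbb R^m$ and every $\zeta>0$,
$$\mathbb P\big(\|w-u\|^2\le(1+\zeta)m,\ |\langle w-u,u\rangle|\le\zeta m\big)\le e^{-m\psi(P')+2\zeta m}.\tag{8}$$
Let $Q'(1+Q')=P'$ and $b=Q'/(1+Q')$, so that $(1-b)^2/b=1/P'$. The logarithm of the density of $\mathcal N(0,P'I)$ with respect to $\mathcal N(bw,bI)$, evaluated at $u$, is
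$$-m\log(1+Q')-(1-b)\langle w-u,u\rangle+\tfrac b2\|w-u\|^2.$$
On the event in (8) this is at most $-m\psi(P')+2\zeta m$, which proves (8).

Let $A$ be good, and let $p$ be a constant to be chosen. Suppose that some $y$ has accepted sets $T_0,\dots,T_p$ such that each $F_i=T_i\setminus(T_0\cup\dots\cup T_{i-1})$, $i\ge1$, has size $\ell_i\ge\eta k$. Put $e=e_{T_0}$ and $v^i=\hat\theta^{T_i}-\hat\theta^{T_0}$.

Then $e-Av^i=e_{T_i}$ is orthogonal to the columns of $A_{F_i}$. By (T1) and Lemma 3.3(b), $\|e\|\le2\sqrt m$ and $\|v^i\|\le C$. By (T2), $\|v^i_{F_i}\|^2\ge\ell_i\rho-o(1)$.

Fix a small $\zeta>0$. Move $e$ to a fixed $\zeta\sqrt m$-net of its ball. Move each $v^i$ to a fixed $\zeta$-net of its ball in $\mathbb R^{T_0\cup T_i}$. By Lemma 3.3(a), the net points satisfy
$$\|e-Av^i\|^2\le(1+C\zeta)m,\quad|\langle e-Av^i,A_{F_i}v^i_{F_i}\rangle|\le C\zeta m,\quad\|v^i_{F_i}\|^2\ge\ell_i\rho-C\zeta.\tag{9}$$

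We bound the unconditional probability that such sets and net points exist. Fix them, and expose the columns in the order $T_0,F_1,\dots,F_p$. Apply (8) with $u=A_{F_i}v^i_{F_i}$. Given the earlier columns, (9) holds with probability at most $e^{-m\psi(\ell_i\rho)+C\zeta m}$.

Given the earlier sets and $\ell_i$, the number of choices of $(T_i,v^i)$ is at most
$$2^{pk}(en/\ell_i)^{\ell_i}(C/\zeta)^{2k}=e^{\ell_iL+o(m)}.$$
The condition $\Lambda_2\le1-\epsilon$ and concavity give $\ell_iL\le(1-\epsilon)m\psi(\ell_i\rho)$ and $\psi(\ell_i\rho)\ge\eta\psi(P)$. For small $\zeta$, each step therefore contributes a factor of at most $e^{-\epsilon\eta\psi(P)m/2}$ to the union bound. There are at most $e^H(C/\zeta)^m=e^{O(m)}$ choices of $(T_0,e)$. For a large constant $p$, the union bound tends to zero.

Thus, w.h.p. and for every $y$, a greedy choice of $T_0,T_1,\dots$ stops after at most $p$ sets. Every accepted set has fewer than $\eta k$ elements outside their union. The number of accepted sets is at most $2^{pk}(en/(\eta k))^{\eta k}\le e^{C\eta m}$.

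**High regime.** Let $A$ be good. By (T2) and Lemma 3.6, the fits of distinct accepted sets are at distance at least $\sqrt{\epsilon P}/4$. By (T1) and Lemma 3.3(c), they are at distance at most $C(mP)^{(1-\epsilon)/2}$.

Round each fit to the lattice $k^{-1/2}\mathbb Z^n$, which moves it by at most $1/2$. Put $q_0=\sqrt{\epsilon P}/15$ and $B=\sqrt{mP}$. Using Lemma 3.3(a), we obtain a family $\mathcal X$ of $k$-sparse lattice points, one for each accepted set, such that
$$3q_0\le\|x-x'\|\le B,\qquad\|A(x-x')\|\le C\sqrt{m\log P}\qquad(x\ne x'\in\mathcal X).\tag{10}$$
Fix $x^0\in\mathcal X$. If $|x_j^0|>B$, then coordinate $j$ is nonzero in every member. Subtracting $x_j^0$ from that coordinate of every member preserves sparsity, the lattice and (10). We may therefore assume $\|x^0\|_\infty\le B$. This leaves at most $e^H(3B\sqrt k)^k\le(mP)^{Cm}$ possibilities for $x^0$.

Let $p=\lceil C_2\log m\rceil$. Suppose that $\mathcal X$ contains $x^1,\dots,x^p$, where each $x^i$ is at distance $q_i>q_0$ from the affine hull of $x^0,\dots,x^{i-1}$. We again take a union bound over fixed sequences.

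Given the earlier vectors $A(x^j-x^0)$, the vector $A(x^i-x^0)$ is Gaussian with covariance $q_i^2I_m$. It obeys the bound in (10) with probability at most $(C\sqrt{\log P}/q_i)^m$.

The number of choices of $x^i$ with $q<q_i\le2q$ is at most $e^H(3B)^p(Cq)^k$. To see this, first choose a set of size $k$ containing the support. Then approximate the projection of $x^i$ onto the affine hull by a point of a $1$-net. Finally, count by volume the lattice points within distance $2q+1$ of that point.

Sum over $q=2^jq_0$ with $j\ge0$. Using (4) and $p\log(3B)=o(m\log P)$, each step contributes at most
$$\exp\Big(kL-\frac{m-k}2\log P+o(m\log P)\Big)\le P^{-\epsilon m/3}.$$
The whole union bound is $(mP)^{Cm}P^{-\epsilon mp/3}$, which tends to zero for large $C_2$.

Hence, w.h.p. and for every $y$, the family $\mathcal X$ lies within distance $q_0$ of an affine subspace of dimension less than $p$. By (10), its projections onto this subspace are $1$-separated and lie in a ball of radius $B$. Therefore $|\mathcal X|\le(3B)^p\le\exp(C\log^2(mP))$. ∎
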